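# A complete logic of quantum superpositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we interpret Krause and Arenhart's modal language of superpositions on the states of $\mathbb C^d$, taking arbitrary sets of states as propositions. For each finite $d\ge2$ we give an effective calculus that is sound and complete for this interpretation, and we determine exactly which classical statements a superposition entails. The logic is coNP-complete for $d=2$, undecidable for $d\ge3$, and in no case axiomatizable by finitely many postulates with the usual rules. If the superposed alternatives need not exclude each other, no effective calculus is complete for $d\ge3$. The method also gives a complete proof procedure for Baltag and Smets's logic of quantum programs.

**Contents.** 1. Introduction. 2. A Hilbert space logic of superpositions. 3. Completeness. 4. The cat and the three negations. 5. Limits of the postulates. 6. Two other quantum logics. 7. Conclusion.

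## 1. Introduction

Schrödinger's cat is often described as both alive and dead. Whether the description is fair depends on what follows from the statement that a system is in a superposition. Da Costa and de Ronde [8] read that statement as involving a contradiction, at least a potential one. Krause and Arenhart [13] read it as involving contrary alternatives, neither of which obtains. They introduce a connective $\star$ for superposition, give four postulates and a Kripke semantics, and argue that no contradiction results. However, they prove no completeness theorem, and their worlds carry no Hilbert space structure. A formula might therefore be underivable in their system merely because a postulate is missing.

Other work does not fill this gap. The completeness theorems of Zhong [17] and Tokuo [15] concern classes of abstract frames. The decision procedures for finite-dimensional spaces in [9, 3] require propositions described by finitely many numbers, such as subspaces. The calculus of [7] obtains a recursive axiomatization by allowing amplitudes over arbitrary real closed fields. Closest to our setting are Baltag and Smets, whose propositions are arbitrary sets of states. They have an axiomatization of the infinite-dimensional structures [1], but for their finite-dimensional logic LQP they prove soundness and leave open the problem of a complete proof system [2].

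The difficulty is that validity quantifies over all subsets of a continuum, so the valid formulas need not even be recursively enumerable. We prove the following.

**Main theorem.** *Let $2\le d<\infty$.*

1. *The effective calculus $\mathsf C_d$ of section 2 proves exactly the formulas valid on the states of $\mathbb C^d$.*
2. *Validity is coNP-complete for $d=2$ and $\Sigma^0_1$-complete for $d\ge3$.*
3. *No finite set of valid postulates is complete with substitution, modus ponens and necessitation.*
4. *For $d\ge3$, removing the requirement that the superposed propositions be orthogonal makes validity $\Pi^1_1$-hard.*

Parts 2 and 3 hold already for formulas in the language of [13]. Section 3 proves part 1, and section 4 applies it to the cat. Section 5 proves parts 2 and 3. Section 6 proves part 4 and treats LQP.

## 2. A Hilbert space logic of superpositions

### 2.1 Syntax

There are two countably infinite sorts of atoms: *letters* $p,q,\dots$ for properties, and *kets* $a,b,c,\dots$ for single states. Formulas are built freely with $\neg,\wedge,\Diamond,\star$. The other Boolean connectives and $\Box$ are defined as usual. We also use these abbreviations.

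| Formula | Definition | Reading |
|---|---|---|
| ${\sim}\alpha$ | $\neg\Diamond\alpha$ | no measurement can lead to $\alpha$ |
| $\mathsf E\alpha$, $\mathsf A\alpha$ | $\Diamond\Diamond\alpha$, $\Box\Box\alpha$ | some state, every state, has $\alpha$ |
| $a{:}\alpha$ | $\mathsf E(a\wedge\alpha)$ | the state $a$ has $\alpha$ |
| $\alpha\perp\beta$ | $\neg\mathsf E(\alpha\wedge\Diamond\beta)$ | $\alpha$ and $\beta$ are perfectly distinguishable |
| $M(\alpha\star\beta)$ | $(\alpha\perp\beta)\wedge(\alpha\vee\beta\vee(\alpha\star\beta))$ | the measurement distinguishing them ends in one of them |

For a letter $p$, we let $Mp$ be $p$. A formula is *restricted* if it has no kets and each $\star$ in it joins two distinct letters. Restricted formulas belong to the language of [13].

### 2.2 Semantics

**Definition 2.1.** A *frame* is a nonempty set $N$ with a binary relation $\perp$ and a ternary relation $S$ such that $\perp$ is irreflexive and symmetric, any two states have a common non-orthogonal state, and $S(x,y,z)$ implies $y\perp z$.

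A *model* assigns a subset of $N$ to each letter and a singleton to each ket. Boolean connectives are classical, and

- $x\models\Diamond\alpha$ iff $y\models\alpha$ for some $y\not\perp x$;
- $x\models\alpha\star\beta$ iff every $\alpha$-state is orthogonal to every $\beta$-state, and $S(x,y,z)$ for some $y\models\alpha$ and $z\models\beta$.

Thus $\mathsf E$ and $\mathsf A$ quantify over all states. We write $\|\alpha\|$ for the set of states satisfying $\alpha$.

For an ordered field $F$, put $K=F(i)$ and give $K^d$ the form $\langle u,v\rangle=\sum_j\bar u_jv_j$. The frame $\mathbb P_d(F)$ consists of the rays $[u]$ of $K^d$, with their orthogonality relation. Here $S(x,y,z)$ means that $y\perp z$ and $x=[u+v]$ for some nonzero $u\in y$, $v\in z$. The intended frame is $\mathbb P_d=\mathbb P_d(\mathbb R)$, the states of $\mathbb C^d$. Unless another frame is named, *valid* and *satisfiable* refer to it.

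Non-orthogonality is the familiar accessibility relation of one projective measurement [10, 2]. It is reflexive and not Euclidean, as Krause and Arenhart require. It is not transitive, so we follow their suggestion of a base weaker than S4. Its transitive closure is universal and would give S5, which they reject.

Call a frame *paired* if its states are divided into at least two pairs, $x\perp y$ means that $x,y$ form a pair, and $S(x,y,z)$ means that $y\perp z$ and $x\notin\{y,z\}$. The frame $\mathbb P_2$ is paired.

### 2.3 Postulates

Let $T_d$ be the set of sentences $\forall\bar x\,\exists\bar y\,\theta$ true in $\mathbb P_d$, where $\theta$ is quantifier-free in $=,\perp,S$ and either block may be empty. The theory of real closed fields is complete and decidable, and has quantifier elimination in the language of ordered fields [14]. Writing states in real coordinates therefore shows that $T_d$ is decidable.

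Given kets for the variables of $\theta$, form the modal formula $\theta^\circ$ by the replacements
$$a=b\ \mapsto\ a{:}b,\qquad a\perp b\ \mapsto\ \neg(a{:}\Diamond b),\qquad S(c,a,b)\ \mapsto\ c{:}(a\star b).$$
In any model, $\theta^\circ$ holds iff the named states satisfy $\theta$.

The calculus $\mathsf C_d$ consists of the normal modal logic KTB, with modus ponens and necessitation, and the following schemata.

1. $\Diamond\Diamond\Diamond\alpha\to\Diamond\Diamond\alpha$. Two measurements reach every state.
2. $\mathsf Ea$ and $a{:}\alpha\to\mathsf A(a\to\alpha)$. A ket names exactly one state.
3. $(\alpha\star\beta)\to(\alpha\perp\beta)$. Superposed alternatives are distinguishable.
4. $(\alpha\perp\beta)\wedge a{:}\alpha\wedge b{:}\beta\wedge(a\star b)\to(\alpha\star\beta)$. Superposing instances of two alternatives superposes the alternatives.

There is one more rule, of a kind known from hybrid logic [6].

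**Witness rule.** From $\omega\to\varphi$ infer $\varphi$, where $\omega$ is one of:

- (W1) $\mathsf E\alpha\to b{:}\alpha$, with $b$ new;
- (W2) $c{:}(\alpha\star\beta)\to c{:}(a\star b)\wedge a{:}\alpha\wedge b{:}\beta$, with $a,b$ new;
- (W3) $\theta^\circ(\bar a,\bar b)$, with $\forall\bar x\,\exists\bar y\,\theta\in T_d$ and $\bar b$ new.

New kets are pairwise distinct and do not occur in $\varphi$ or among the remaining data $\alpha,\beta,c,\bar a$ of that instance. Since $T_d$ is decidable, proofs can be checked mechanically.

**Theorem 2.2.** *A theorem of $\mathsf C_d$ is valid in every frame satisfying the members of $T_d$ used in its proof.*

*Proof:* The axioms and the ordinary rules are sound by Definition 2.1. In a model on such a frame, the new kets of $\omega$ can be reinterpreted so that $\omega$ holds everywhere. This leaves $\|\varphi\|$ unchanged, so the witness rule preserves validity. ∎

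## 3. Completeness

We first build an abstract model, then give it coordinates, and finally move it to the complex numbers. The first step is a Henkin construction as in [6].

**Lemma 3.1.** *If $\neg\varphi$ is not a theorem, then $\varphi$ is satisfiable in a frame that satisfies $T_d$.*

*Proof:* Enumerate all possible data for (W1)–(W3). Starting from $\{\varphi\}$, add a corresponding $\omega$ for each item, with its new kets not used before. The witness rule preserves consistency at each step. Extend the result to a maximal consistent set $\Gamma$.

By KTB and postulate 1, $\mathsf A$ is an S5 modality, $\mathsf A\alpha\to\Box\alpha$ is a theorem, and so is
$$\mathsf E(\alpha\wedge\Diamond\beta)\leftrightarrow\mathsf E(\beta\wedge\Diamond\alpha).\tag{1}$$
Postulate 2 gives $a{:}\alpha\leftrightarrow\mathsf A(a\to\alpha)$. Hence the prefix $a{:}$ commutes with Boolean connectives, respects provable implications, and is redundant before $\mathsf E\beta$. We also obtain
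$$a{:}b\wedge b{:}\alpha\to a{:}\alpha,\qquad a{:}\Diamond b\wedge b{:}\alpha\to a{:}\Diamond\alpha.\tag{2}$$

By (W3), $\Gamma$ contains all translated instances of universal members of $T_d$, including the equality axioms. Let $N$ be the set of kets modulo the relation $a{:}b\in\Gamma$. Define $\perp$ and $S$ by membership of their translations in $\Gamma$. These relations are well defined, and (W3) gives $N\models T_d$. In particular, $N$ is a frame.

Let each ket name its own class, and put $a\models p$ iff $a{:}p\in\Gamma$. This is well defined by (2). We show by induction that
$$a\models\alpha\quad\text{iff}\quad a{:}\alpha\in\Gamma.$$
Only $\Diamond$ and $\star$ need an argument.

If $a{:}\Diamond\alpha\in\Gamma$, then (1) and (W1) give $b$ with $b{:}\alpha$ and $b{:}\Diamond a$ in $\Gamma$. Thus $a\models\Diamond\alpha$. The converse follows from (2).

For $\alpha\star\beta$, the same argument and (W1) show that $(\alpha\perp\beta)\in\Gamma$ iff $\|\alpha\|$ and $\|\beta\|$ are orthogonal. If $c{:}(\alpha\star\beta)\in\Gamma$, postulate 3 gives this orthogonality and (W2) gives the two components. The converse follows from postulate 4.

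Finally $\mathsf E\varphi\in\Gamma$, so (W1) provides a state satisfying $\varphi$. ∎

The second step is a coordinatization in the tradition of [5]. We use von Staudt's constructions [16, chs. VI–VII] in the following form. Let $d\ge3$, let $\epsilon_0,\dots,\epsilon_{d-1}$ be a basis over a field, and represent a scalar $t$ by $[\epsilon_0+t\epsilon_1]$. Then the set of scalars and the relations
$$r+s=t,\qquad rs=t,\qquad x=\Big[\sum_j t_j\epsilon_j\Big]$$
are definable by existential formulas in the linear dependence relations on rays, with parameters $[\epsilon_0],\dots,[\epsilon_{d-1}]$ and $[\sum_j\epsilon_j]$.

**Lemma 3.2.** *Every model $N$ of $T_d$ of cardinality $2^{\aleph_0}$ is isomorphic to $\mathbb P_d(F)$ for a real closed field $F$ of that cardinality.*

*Proof:* For $d=2$, the theory says that $N$ is paired, so $N\cong\mathbb P_2$. Let $d\ge3$.

If $N\models\forall\bar y\,\theta(\bar n,\bar y)$ with $\theta$ quantifier-free, then $\mathbb P_d\models\exists\bar x\,\forall\bar y\,\theta$. Otherwise the negation of this sentence would belong to $T_d$. Introduce constants for real coordinates of all members of $N$ and apply compactness. We get a real closed field $F'$ and an embedding $N\subseteq\mathbb P_d(F')$ that preserves universal formulas. Equivalently:

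(∗) Every existential statement with parameters in $N$ that holds in $\mathbb P_d(F')$ has witnesses in $N$.

Dependence and independence are both existential in $\perp$. Indeed, $k\le d$ rays are dependent iff some $d-k+1$ pairwise orthogonal rays are orthogonal to all of them. They are independent iff, for each of them, some ray is orthogonal to all the others but not to it.

Choose in $N$ pairwise orthogonal rays $[\epsilon_0],\dots,[\epsilon_{d-1}]$ and a ray orthogonal to none of them. Scale the vectors so that the last ray is $[\sum_j\epsilon_j]$. Put
$$K=\{t\in F'(i):[\epsilon_0+t\epsilon_1]\in N\}.$$
By (∗) and von Staudt's constructions, $K$ contains $0,1$, is closed under addition and multiplication, and contains a solution of every polynomial equation over $K$ that is solvable in $F'(i)$. So $K$ is an algebraically closed subfield. Applying (∗) to the coordinate relation, in both directions, shows that $N$ consists exactly of the rays with homogeneous coordinates in $K$.

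Put $c_j=\langle\epsilon_j,\epsilon_j\rangle/\langle\epsilon_0,\epsilon_0\rangle$. For $t\in K$ and $j\ne0$, the unique ray orthogonal to $[\epsilon_0+t\epsilon_j]$ and to all $[\epsilon_k]$ with $k\ne0,j$ is $[c_j\bar t\epsilon_0-\epsilon_j]$. By (∗), $c_j\bar t\in K$. Thus $c_j\in K$, and $K$ is closed under conjugation.

It follows that $K=F(i)$ for $F=K\cap F'$. This ordered field is real closed because $F(i)$ is algebraically closed. Replacing $\epsilon_j$ by $\epsilon_j/\sqrt{c_j}$ makes the form a multiple of the standard one. Hence $N\cong\mathbb P_d(F)$. ∎

The field $F$ may contain infinitesimals, in which case it does not embed in $\mathbb R$. We need only the following classical fact, where $\mathbb R_{\rm alg}$ is the field of real algebraic numbers. The embedding need not preserve order.

**Lemma 3.3.** *A subfield $F_0$ of a real closed field that is finitely generated over $\mathbb R_{\rm alg}$ has a field embedding in $\mathbb R$ fixing $\mathbb R_{\rm alg}$.*

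*Proof:* Write $F_0=\mathbb R_{\rm alg}(\bar t,s)$, with $\bar t$ a transcendence basis. Let $f(\bar t,X)$ be the minimal polynomial of $s$, with denominators cleared. The system $f=0$, $\partial f/\partial X\ne0$ has a solution in a real closed field, hence in $\mathbb R$ by quantifier elimination. By the implicit function theorem, $f(\bar r,X)$ has a real root for all $\bar r$ in some nonempty open set. Choose $\bar r$ algebraically independent in that set. Send $\bar t$ to $\bar r$ and $s$ to such a root. ∎

The main step rests on the observation that a formula uses orthogonality only to finitely many subspaces. Conjugation therefore has to be preserved only on their coordinates.

**Lemma 3.4.** *Let $F$ be real closed of cardinality $2^{\aleph_0}$. A formula satisfiable in $\mathbb P_d(F)$ is satisfiable in $\mathbb P_d$.*

*Proof:* Take a model of $\varphi$ over $K=F(i)$. For each subformula $\alpha$, choose a basis of the span $V_\alpha$ of $\|\alpha\|$. Let $F_0$ be generated over $\mathbb R_{\rm alg}$ by the real and imaginary parts of the coordinates of these finitely many vectors. Lemma 3.3 gives an embedding $\sigma:F_0(i)\to\mathbb C$ that commutes with conjugation and fixes all algebraic numbers.

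The fields $K$ and $\mathbb C$ are algebraically closed, of transcendence degree $2^{\aleph_0}$ over $F_0(i)$ and its image respectively. By Steinitz's theorem, $\sigma$ extends to a field isomorphism $\tau:K\to\mathbb C$. Acting on coordinates, $\tau$ gives a bijection of rays that preserves spans.

In general $\tau$ does not preserve orthogonality. But for $b\in F_0(i)^d$ and *every* $u\in K^d$,
$$\langle\tau b,\tau u\rangle=\sum_j\tau(\bar b_j)\,\tau(u_j)=\tau\langle b,u\rangle.$$
Consequently
$$\tau(V_\alpha^\perp)=(\tau V_\alpha)^\perp.\tag{3}$$

Transport the interpretation of the atoms by $\tau$. We show by induction that each subformula $\alpha$ then denotes $\tau\|\alpha\|$. The Boolean cases hold because $\tau$ is a bijection. The set $\|\Diamond\alpha\|$ consists of the rays outside $V_\alpha^\perp$, so its case follows from (3).

If $V_\beta\subseteq V_\alpha^\perp$, the set $\|\alpha\star\beta\|$ is
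$$\{[u+v]:[u]\in\|\alpha\|,\ [v]\in\|\beta\|\},$$
and otherwise it is empty. By (3), the inclusion holds before transport iff it holds afterwards. The displayed set is preserved because $\tau$ is an additive bijection. Thus $\varphi$ is satisfiable in $\mathbb P_d$. ∎

**Theorem 3.5 (Completeness).** *A formula is valid in $\mathbb P_d$ iff it is a theorem of $\mathsf C_d$.*

*Proof:* Soundness is Theorem 2.2. If $\varphi$ is not a theorem, Lemma 3.1 gives a countable model of $\neg\varphi$ on a frame satisfying $T_d$. This frame is infinite. Regard letters as unary predicates and kets as constants. The truth clauses are first-order, so the Löwenheim–Skolem theorem gives such a model of cardinality $2^{\aleph_0}$. By Lemmas 3.2 and 3.4, $\neg\varphi$ is satisfiable in $\mathbb P_d$. ∎

## 4. The cat and the three negations

By Theorem 3.5, a finite description is consistent in $\mathsf C_d$ exactly when some state of $\mathbb C^d$ satisfies it under some interpretation. The three negations discussed in [13] are all available: classical negation $\neg$, choice negation $\sim$, and the paraconsistent negation $\neg_3\alpha=\neg\Box\alpha$.

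**Theorem 4.1.** *Let $p,q$ be distinct letters.*

*(a) The four special postulates of [13] are theorems of $\mathsf C_d$:*
$$(p\star q)\to\neg(p\vee q),\qquad Mp\to p,$$
$$M(p\star q)\wedge(p\star q)\to\Diamond p\vee\Diamond q,\qquad M(p\star q)\to\neg\Diamond(p\wedge q).$$

*(b) For a Boolean combination $\gamma$ of letters, $(p\star q)\to\gamma$ is a theorem iff $\neg p\wedge\neg q\to\gamma$ is a tautology.*

*(c) If $\alpha$ has the form ${\sim}\beta$, the following are provably equivalent:*
$$\alpha\star{\sim}\alpha,\qquad\neg\alpha\wedge\neg{\sim}\alpha,\qquad\Diamond\alpha\wedge\neg_3\Diamond\alpha.$$

*Proof:* By Theorem 3.5 we may argue in $\mathbb C^d$.

(a) If $u\perp v$ are nonzero, $u+v$ is orthogonal to neither. It thus satisfies $\Diamond p\wedge\Diamond q$ when $[u]\models p$ and $[v]\models q$, and it satisfies neither $p$ nor $q$ when $p\perp q$. This gives the first and third formulas. The second holds by definition, and the fourth because orthogonal sets are disjoint.

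(b) One direction follows from (a). For the other, suppose a classical valuation falsifies $p$, $q$ and $\gamma$. Interpret $p,q$ by two orthogonal rays $[u],[v]$, and give the other letters their classical values everywhere. Then $[u+v]$ satisfies $(p\star q)\wedge\neg\gamma$.

(c) Here $\alpha$ denotes a subspace $V$, and ${\sim}\alpha$ denotes $V^\perp$. The first two formulas both say that the state lies in neither. Finally, $\Diamond\alpha$ is equivalent to $\neg{\sim}\alpha$, and $\Box\Diamond\alpha$ denotes $V^{\perp\perp}=V$. ∎

Part (b) says that "neither alive nor dead" exhausts the classical content of the superposition. Part (c) locates the one conjunction of a statement with its $\neg_3$-negation that is equivalent to it here: a statement about the *possibility* of being alive, which expresses just the failure of both contrary alternatives.

## 5. Limits of the postulates

Completeness makes validity recursively enumerable. For a qubit it is decidable.

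**Theorem 5.1.** *Validity in $\mathbb P_2$ is coNP-complete.*

*Proof:* Classical tautologies give hardness. For the upper bound, consider any paired frame. The set $\Diamond X$ is empty, the complement of $\{x^\perp\}$, or everything, according as $X$ is empty, $\{x\}$, or larger. The set $X\star Y$ is empty unless $X=\{x\}$ and $Y=\{x^\perp\}$, when it is the complement of that pair.

Let $\varphi$ have $m$ subformulas, and let $N,N'$ be paired frames with at least $2m+2$ pairs. Given a model of $\varphi$ on $N$, select a state satisfying $\varphi$. For each subformula select two of its states, or all if there are fewer. Mark the at most $2m+1$ pairs containing selected states, and identify them with pairs of $N'$.

Let $h:N'\to N$ fix the marked states and send all others to one unmarked state. Pull back the atoms of $\varphi$ along $h$. For each subformula $\alpha$, the set $h^{-1}\|\alpha\|$ is empty, the same singleton, or larger, exactly as $\|\alpha\|$ is. Induction, using the first paragraph, shows that $\alpha$ denotes $h^{-1}\|\alpha\|$ in $N'$.

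So satisfiability in $\mathbb P_2$ is equivalent to satisfiability on $2m+2$ pairs, which is in NP. ∎

From dimension three onward, the language can describe multiplication of amplitudes.

**Lemma 5.2.** *Let $d\ge3$, let $C_1,C_2,C_3$ be finite, and let $Q\subseteq C_1\times C_2\times C_3$. One can compute a restricted formula $W_Q$ with the following property, for every ordered field $F$ and $K=F(i)$. Each model of $W_Q$ on $\mathbb P_d(F)$ yields maps $f,g,h$ from $K^\times$ to $C_1,C_2,C_3$ such that*
$$(f(u),g(v),h(uv))\in Q\quad\text{for all }u,v\in K^\times,\tag{4}$$
*and all such maps arise from a model. Moreover, $W_Q$ has letters $p_c,q_c$ such that $\mathsf Ep_c$ holds iff $f$ takes the value $c$, and $\mathsf Eq_c$ holds iff $g$ does.*

*Proof:* Take letters $e_0,\dots,e_{d-1}$, and letters $p_c,q_c,r_c$ indexed by $C_1,C_2,C_3$ respectively. Using $\mathsf A$ and $\mathsf E$, let $W_Q$ say:

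- the $e_j$ are nonempty and pairwise orthogonal;
- the $p_c$ partition $e_0\star e_1$, the $q_c$ partition $e_1\star e_2$, and the $r_c$ partition $e_0\star e_2$, with empty parts allowed;
- $\neg\mathsf E\big((p_c\star e_2)\wedge(e_0\star q_{c'})\wedge(r_{c''}\star e_1)\big)$ for every $(c,c',c'')\notin Q$.

In dimension $d$, the first condition makes each $e_j$ a single ray $[\epsilon_j]$. The partitions amount to maps $f(u),g(v),h(w)$ recording the parts that contain
$$[\epsilon_0+u\epsilon_1],\qquad[\epsilon_1+v\epsilon_2],\qquad[\epsilon_0+w\epsilon_2].$$
The conjunction in the last condition holds exactly at the rays $[\epsilon_0+u\epsilon_1+uv\epsilon_2]$ with $f(u)=c$, $g(v)=c'$ and $h(uv)=c''$. So that condition is (4). ∎

A *tile system* is a finite set $C$ with relations $H_1,H_2\subseteq C^2$. A tiling colours a grid so that consecutive colours in coordinate $k$ are related by $H_k$. The set of systems that do not tile $\mathbb Z^2$ is $\Sigma^0_1$-complete [4]. Tilings are a standard tool for binary modalities; see [11] for associative normal ones. Our $\star$ is not normal, since it does not distribute over disjunction.

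**Theorem 5.3.** *For $d\ge3$, validity in $\mathbb P_d$ is $\Sigma^0_1$-complete, even for restricted formulas.*

*Proof:* The upper bound is Theorem 3.5. Given a tile system, let $H_0$ be equality on $C$ and let $H_3=C^2$. Put
$$Q=\{(t,k,t'):k\in\{0,1,2,3\},\ (t,t')\in H_k\}.$$
We claim that $W_Q\wedge\mathsf Eq_0\wedge\mathsf Eq_1\wedge\mathsf Eq_2$ is satisfiable iff the system tiles $\mathbb Z^2$.

Given a model, choose $s_k$ with $g(s_k)=k$ for $k\le2$. By (4), $h(us_0)=f(u)$ for all $u$. Hence $(f(u),f(us_k/s_0))\in H_k$, and
$$(m,n)\mapsto f\big((s_1/s_0)^m(s_2/s_0)^n\big)$$
is a tiling.

Conversely, the subgroup of $\mathbb C^\times$ generated by $2$ and $3$ is isomorphic to $\mathbb Z^2$. Define $f=h$ by copying a tiling onto each of its cosets. Put $g(1)=0$, $g(2)=1$, $g(3)=2$, and $g(v)=3$ otherwise. Then (4) holds. ∎

The next theorem shows that the infinitely many cases of (W3) cannot be reduced to a finite list.

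**Theorem 5.4.** *Let $d\ge2$. No finite set of valid formulas yields all valid restricted formulas by substitution, modus ponens and necessitation. This remains so if we add the witness rule for finitely many members of $T_d$.*

*Proof:* Substitution replaces letters by formulas and kets by kets. By Theorems 3.5 and 2.2, everything derivable in such a system is valid in all frames satisfying some finite $T'\subseteq T_d$. It suffices to find a restricted formula satisfiable in one of these frames but not in $\mathbb P_d$.

Let $d=2$. All sufficiently large finite paired frames satisfy $T'$. Otherwise compactness and Löwenheim–Skolem would give a paired frame of cardinality $2^{\aleph_0}$ refuting it. Take such a frame with $n$ states. Singletons satisfy
$$\mathsf A(p_1\vee\dots\vee p_n)\wedge\bigwedge_k\mathsf E{\sim}p_k.$$
In $\mathbb P_2$, however, $\mathsf E{\sim}p_k$ forces $p_k$ to hold at no more than one state. The formula is therefore unsatisfiable there.

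Let $d\ge3$. For an odd prime $n$, put $Q=\{(x,y,x+y):x,y\in\mathbb Z/n\}$ and
$$\delta_n=W_Q\wedge\mathsf Ep_0\wedge\mathsf Ep_1.$$
Condition (4) reads $f(u)+g(v)=h(uv)$. Setting $u=1$ and $v=1$ in turn shows that $u\mapsto f(u)-f(1)$ is a homomorphism $K^\times\to\mathbb Z/n$. Every nonzero complex number is an $n$th power, so over $\mathbb C$ the map $f$ is constant. Thus $\delta_n$ is unsatisfiable in $\mathbb P_d$.

Let $F_n$ be the least subfield of $\mathbb R$ containing the real roots of its nonzero polynomials of degree less than $n$. Any finitely many axioms of real closed fields hold in $F_n$ for large $n$. Hence $\mathbb P_d(F_n)\models T'$ for large $n$.

Each element of $K=F_n(i)$ lies in a finite tower over $\mathbb Q$ whose steps have degree less than $n$. Its degree is therefore prime to $n$. Since $X^n-2$ is irreducible, $2$ is not an $n$th power in $K$. So $K^\times/(K^\times)^n$ is a nonzero vector space over $\mathbb Z/n$, and there is a surjective homomorphism $\chi:K^\times\to\mathbb Z/n$. Taking $f=g=h=\chi$ satisfies $\delta_n$ in $\mathbb P_d(F_n)$. ∎

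## 6. Two other quantum logics

### 6.1 Superposition without contrariety

The first postulate in Theorem 4.1 holds because $\star$ requires the two *propositions* to be orthogonal. Suppose we require this only of the two components:
$$x\models\alpha\circ\beta\quad\text{iff}\quad S(x,y,z)\text{ for some }y\models\alpha,\ z\models\beta.$$
Now $p\circ q$ is compatible with $p\wedge q$. The old connective is definable as $(\alpha\perp\beta)\wedge(\alpha\circ\beta)$.

We use Harel's theorem [12]: it is $\Sigma^1_1$-complete to decide whether a tile system tiles $\mathbb N^2$ with a designated tile $t_0$ at $(0,n)$ for infinitely many $n$.

**Theorem 6.1.** *For $d\ge3$, validity in $\mathbb P_d$ with $\circ$ in place of $\star$ is $\Pi^1_1$-hard. In particular, no effective calculus is sound and complete for it.*

*Proof:* Let kets $e_0,e_1,e_2$ name the rays of orthonormal vectors $\epsilon_0,\epsilon_1,\epsilon_2$. Put $L=e_0\star e_1$ and $L'=e_1\star e_2$, and identify each with $\mathbb C^\times$ as in Lemma 5.2. Define
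$$P(\alpha,\beta)=L\wedge\Big(\big(((\alpha\wedge L)\star e_2)\wedge(e_0\star(\beta\wedge L'))\big)\circ L'\Big).$$
The left argument of $\circ$ holds at the rays $[\epsilon_0+u\epsilon_1+uv\epsilon_2]$ with $u\in\|\alpha\wedge L\|$ and $v\in\|\beta\wedge L'\|$. The only ray of $L'$ orthogonal to such a ray is $[\bar v\epsilon_1-\epsilon_2]$. Their only superposition in $L$ is $[\epsilon_0+u(1+|v|^2)\epsilon_1]$. Hence
$$\|P(\alpha,\beta)\|=\{u(1+|v|^2):u\in\|\alpha\wedge L\|,\ v\in\|\beta\wedge L'\|\}.$$

Take kets $s_1,s_2,o$ and letters $j,z$ and $p_t$ for $t\in C$. Abbreviate
$$\mathsf X_k\alpha=P(\alpha,s_k),\qquad\mathsf D\alpha=P(\alpha,L'),\qquad\mathsf G\alpha=P(\alpha,j).$$
Consider the conjunction of the following conditions.

1. The $e_k$ are pairwise orthogonal, the $p_t$ are pairwise disjoint, and $s_1{:}L'$, $s_2{:}L'$, $o{:}(L\wedge z\wedge\bigvee_tp_t)$ hold.
2. $\mathsf A\big(p_t\to\mathsf X_k\bigvee_{(t,t')\in H_k}p_{t'}\big)$ for all $t$ and $k=1,2$.
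3. $\mathsf A\big(\mathsf Go\leftrightarrow(\mathsf Do\wedge\neg\mathsf X_2o\wedge\neg\mathsf D\mathsf X_2o)\big)$.
4. $\mathsf A\big(z\to\mathsf X_2z\wedge\neg\mathsf Gz\wedge\mathsf D(z\wedge p_{t_0})\big)$.

In a model, put $\lambda=1+|s_1|^2$ and $\mu=1+|s_2|^2$. At $u\in L$, the formulas $\mathsf X_1\alpha$, $\mathsf X_2\alpha$ and $\mathsf D\alpha$ say that $\alpha$ holds at $u/\lambda$, at $u/\mu$, and at $u/r$ for some real $r>1$, respectively. By 1 and 2, the colours of the points $o\lambda^{-m}\mu^{-n}$ form a tiling. Condition 3 says that
$$\{1+|v|^2:v\in\|j\wedge L'\|\}=(1,\mu).$$
So $\mathsf G\alpha$ says that $\alpha$ holds at $u/r$ for some $r\in(1,\mu)$.

By 4, every $o\mu^{-n}$ satisfies $z$, and for each $n$ some $o/r$ with $r>\mu^n$ satisfies $z\wedge p_{t_0}$. If $\mu^k<r<\mu^{k+1}$, then $\mathsf Gz$ holds at $o\mu^{-k}$, contradicting 4. Hence $r=\mu^k$ for some $k>n$, and $t_0$ recurs.

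Conversely, given a recurring tiling, take $o=1$, $s_1=1$ and $s_2=\sqrt2$. Let $j$ denote $\{v:0<|v|^2<2\}$ in $L'$, and let $z$ denote $\{3^{-n}:n\ge0\}$ in $L$. Let $p_t$ hold at $2^{-m}3^{-n}$ when $(m,n)$ has tile $t$, and nowhere else. All four conditions hold. ∎

### 6.2 Quantum programs

The last proof uses conjugation at a variable state. Connectives that avoid conjugation can be added without losing completeness.

Call a relation $R$ on rays *algebraic* if it holds exactly when some spanning vectors satisfy a given first-order formula of the field $(\mathbb C,+,\cdot)$ with algebraic parameters. For each such definition add a connective, with
$$x\models\langle R\rangle(\alpha_1,\dots,\alpha_k)\quad\text{iff}\quad R(x,y_1,\dots,y_k)\text{ for some }y_j\models\alpha_j.$$
Form $\mathsf C_d^+$ by adding the postulate
$$\langle R\rangle(\bar b)\wedge\bigwedge_jb_j{:}\alpha_j\to\langle R\rangle(\bar\alpha)$$
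and the witness formula
$$c{:}\langle R\rangle(\bar\alpha)\to c{:}\langle R\rangle(\bar b)\wedge\bigwedge_jb_j{:}\alpha_j\qquad(\bar b\text{ new}).$$
Allow these relations in $T_d$, translating $R(c,\bar b)$ as $c{:}\langle R\rangle(\bar b)$. The enlarged $T_d$ is still decidable.

**Theorem 6.2.** *For $d\ge3$, the calculus $\mathsf C_d^+$ is sound and complete for $\mathbb P_d$.*

*Proof:* In Theorem 2.2 and Lemma 3.1, the case of $\langle R\rangle$ is that of $\star$ without the orthogonality condition. In Lemma 3.2, the rays of the standard basis vectors and of their sum lie in $N$ by (∗), since each is the only member of a unary algebraic relation. Use this basis, so that no rescaling is needed. Quantifier elimination for algebraically closed fields shows that each $R$ on $N$ has its intended meaning over $K$. In Lemma 3.4, $\tau$ fixes the algebraic numbers and hence preserves every $R$. The proof of Theorem 3.5 now applies. ∎

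We recall the logic LQP of [2] for $n$ qubits, so that $d=2^n$. It has letters, constants for states, constants for separation of a set of qubits from the rest, Boolean connectives, and modalities $\langle\pi\rangle$. A program $\pi$ is described by a set $\mathcal F_\pi$ of matrices and takes $[u]$ to $[Bu]$ for $B\in\mathcal F_\pi$ with $Bu\ne0$.

The test $\psi?$ is the orthogonal projection onto the span of $\|\psi\|$. A gate is one unitary matrix, and a local action consists of all matrices acting on a given set of qubits. Programs are closed under union, composition and adjoint, where $\mathcal F_{\pi^\dagger}$ is the span of the adjoints of the members of $\mathcal F_\pi$. We assume that gates and state constants are given by algebraic coordinates, as the standard ones are.

**Corollary 6.3.** *For $n\ge2$ there is a computable translation $\varphi\mapsto\varphi^*$ such that an LQP formula $\varphi$ is valid iff $\varphi^*$ is a theorem of $\mathsf C_d^+$. Validity in LQP is $\Sigma^0_1$-complete.*

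*Proof:* Let $\psi_1,\dots,\psi_m$ be the formulas tested in $\varphi$. By induction on programs, both $\mathcal F_\pi$ and the set of its adjoints are definable in the field $\mathbb C$ from the test projections and algebraic numbers. This uses that projections are self-adjoint and that a span of matrices consists of combinations of at most $d^2$ of them.

For each $k$ take kets $b_{k1},\dots,b_{kd}$ and a number $r_k\in\{0,\dots,d\}$. In these definitions, replace the $k$th projection by the projection onto the span of the first $r_k$ kets along the span of the others. This needs no conjugation, so each program becomes an algebraic relation $R_\pi(x,y,\bar b)$. State and separation constants are unary algebraic relations. Define $\chi^{\bar r}$ recursively, replacing $\langle\pi\rangle\chi$ by $\langle R_\pi\rangle(\chi^{\bar r},\bar b)$.

Let $J^{\bar r}$ say, for each $k$, that $b_{k1},\dots,b_{kd}$ are pairwise orthogonal and that
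$$\mathsf A\Big(\Diamond\psi_k^{\bar r}\leftrightarrow\Diamond\bigvee_{l\le r_k}b_{kl}\Big).$$
Two sets have the same image under $\Diamond$ iff they have the same span. Induction therefore shows that, under $J^{\bar r}$, each subformula of $\varphi$ agrees with its translation. Conversely, choosing adapted orthogonal bases expands any LQP model to a model of some $J^{\bar r}$. So we may take $\varphi^*=\bigwedge_{\bar r}(J^{\bar r}\to\varphi^{\bar r})$ and apply Theorem 6.2.

Hardness follows from Theorem 5.3, because LQP defines $\Diamond\alpha$ as $\langle\alpha?\rangle\top$, and $\alpha\star\beta$ as
$$(\alpha\perp\beta)\wedge{\sim}{\sim}(\alpha\vee\beta)\wedge\langle\alpha?\rangle\alpha\wedge\langle\beta?\rangle\beta.\qquad∎$$

This answers the question in [2] in the sense that a complete effective proof system exists. Ours uses an enlarged language, and we make no claim that the axioms listed there are complete.

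## 7. Conclusion

Read as a connective between distinguishable alternatives, superposition has a complete effective logic on every finite-dimensional complex Hilbert space of dimension at least two. That logic contains the four special postulates of Krause and Arenhart, and no further valid postulate can give a superposition any classical consequence beyond the failure of both alternatives. From dimension three onward it is undecidable, and dropping the requirement of distinguishability destroys even recursive enumerability.

Our completeness theorem concerns single formulas, and hence finite sets of premises. Its proof needs finitely many subspaces, each with a finite basis. Infinite sets of premises and infinite-dimensional systems lie outside this argument.
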